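\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Cram\'er's Theorem and the General Central Limit Theorem under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the L\'evy--Cram\'er decomposition theorem under sublinear expectations. If the sum of two independent random vectors is $G$-normal and $G$ is not linear, then, up to additive constants, the summands are $sG$-normal and $(1-s)G$-normal for some $s\in[0,1]$. The dimension is arbitrary and $G$ may be degenerate. The same holds for wide classes of $G$-distributions with mean uncertainty. We deduce necessary and sufficient conditions for the row sums of a triangular array of independent random vectors to converge to such a distribution. The summands need not be identically distributed, integrable or uniformly small.
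\end{abstract}

\section{Introduction}

The classical central limit theorem (CLT) reached its final form through its converses. Cram\'er \cite{Cramer} proved that a normal law has only normal factors. Feller \cite{Feller} and L\'evy found the necessary and sufficient conditions for normal convergence of sums of small terms, and Zolotarev \cite{Zolotarev} and Rotar' \cite{Rotar} gave conditions that do not require the terms to be small. Together these results say exactly when a sum of independent random variables is nearly normal.

Under model uncertainty the normal law is replaced by Peng's $G$-normal distribution and, more generally, by his $G$-distributions. Peng \cite{Peng} showed that these are the limits of normalized sums of independent, identically distributed random vectors under a sublinear expectation, and noted that his assumptions could be improved. We ask how far they can be improved: \emph{which sums of independent random vectors are nearly $G$-normal?} We answer this for every nonlinear $G$-normal distribution in every dimension.

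The answer rests on a decomposition theorem (Theorem \ref{Cramer}): up to translations, the only factorizations of such a distribution come from cutting a $G$-Brownian motion at a deterministic time. This is more rigid than the classical theorem, in which the covariance matrix can be split in any way. The resulting CLT (Theorem \ref{CLT}) states that a sum is nearly $G$-normal if and only if its large terms are themselves nearly $G$-normal up to scale, while its small terms satisfy a Lindeberg condition and accumulate their uncertainty in proportion to $G$ \emph{along the whole row}. Thus the distribution of the total sum determines the evolution of the partial sums. Both theorems allow mean uncertainty in the cases listed in Definition \ref{adm}. Remark \ref{scope} says which cases remain open.

Characteristic functions are not available here, and the convolution is not commutative. We regard a distribution as a convex set of probability measures and study the measures whose Laplace transform is nearly maximal. The rate at which the deficit grows locates the time of the cut, and an uncertainty principle of Hardy's type \cite{Hardy} identifies a face of the first factor. Two cancellation laws then identify both factors.

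Sections 2 and 3 fix the setting and describe the convolution. Section 4 contains the decomposition theorem and Section 5 the CLT. The Appendix proves an approximation result for the $G$-heat equation on which one of the cancellation laws depends.

The closest earlier result on decomposition is due to Song \cite{Song}. In dimension one, and for two factors \emph{already known} to be nondegenerate $G$-normal, he proved that their convolution is $G$-normal if and only if their variance intervals are proportional. His periodic eigenfunctions are the starting point of our Appendix. Zhang \cite{Z1,Z3} proved CLTs for arrays under a Lindeberg condition and a proportionality condition, and observed in dimension one that his proportionality condition is necessary for convergence of the whole partial sum process. In \cite{Z2,Z3} he found necessary and sufficient conditions for identically distributed summands normalized by $\sqrt n$. What is new in our CLT is its converse half. To our knowledge, neither that converse for general arrays nor the decomposition theorem for arbitrary factors was known, even in dimension one.

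\section{Basic settings}

We write $\mathbb S(m)$ for the symmetric $m\times m$ matrices and $\mathbb S_+(m)$ for the nonnegative ones. The space $C_{b.Lip}$ consists of the bounded Lipschitz functions, and $C_b^3$ of the bounded functions with bounded continuous derivatives up to order three. We put $\mu(\varphi)=\int\varphi\,d\mu$. The truncation $h:\R^m\to\R^m$ is $h_i(z)=(z_i\wedge1)\vee(-1)$.

Let $(\Omega,\mathcal H,\E)$ be a sublinear expectation space \cite{Peng}: the functional $\E$ is monotone, constant preserving, subadditive and positively homogeneous. We use $C_{b.Lip}$ as the space of test functions, so only bounded Lipschitz functions of our random vectors need belong to $\mathcal H$. Throughout, each random vector is assumed \emph{tight}:
\[
\lim_{R\to\infty}\E[(|X|-R)^+\wedge1]=0 .
\]
This is automatic in the framework of \cite{Peng}, where $\E[|X|]<\infty$. A vector $Y$ is \emph{independent of} $X$ if
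\[
\E[\varphi(X,Y)]=\E\big[\E[\varphi(x,Y)]_{x=X}\big],\qquad\varphi\in C_{b.Lip}.
\]
Vectors $X_1,\dots,X_n$ are \emph{independent} if each $X_{k+1}$ is independent of $(X_1,\dots,X_k)$. Convergence in law means convergence of the expectations of all test functions.

We use three classical facts about probability measures on $\R^m$. Gaussian measures may be degenerate.

\begin{itemize}
\item[(K1)] If $\mu*\nu$ is Gaussian, then so are $\mu$ and $\nu$ \cite{Cramer}.
\item[(K2)] If $(\mu_n*\nu_n)$ is tight, then there are $d_n\in\R^m$ such that $(\mu_n*\delta_{-d_n})$ and $(\nu_n*\delta_{d_n})$ are tight. If $(\mu_n*\nu_n)$ and $(\nu_n)$ are tight, then so is $(\mu_n)$ \cite[Section III.2]{Partha}.
\item[(K3)] Suppose that $\max_k\mu_{nk}(|z|>\varepsilon)\to0$ for all $\varepsilon>0$ and that $\mu_{n1}*\dots*\mu_{nk_n}*\delta_{C_n}$ converges weakly to $\alpha$. Then $\alpha$ is infinitely divisible. If its L\'evy measure is zero, then $\sum_k\mu_{nk}(|z|>\varepsilon)\to0$ for all $\varepsilon>0$, and the sequences
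\[
C_n+\sum_k\mu_{nk}(h),\qquad\sum_k\big(\mu_{nk}(|h|^2)-|\mu_{nk}(h)|^2\big)
\]
converge \cite[Section VII.2]{JS}. By the L\'evy--Khintchine formula, the L\'evy measure is zero if $\int e^{\ip pz}\alpha(dz)\le e^{C(1+|p|^2)}$ for all $p$.
\end{itemize}

\section{Distributions, independence and convolution}

By a \emph{distribution} we mean a nonempty, convex, weakly compact set $\cP$ of probability measures on $\R^m$. Put
\[
\cP[\varphi]=\max_{\mu\in\cP}\mu(\varphi),\qquad T_\cP\varphi(z)=\cP[\varphi(z+\cdot)].
\]
By separation, $\cP\subset\cQ$ if and only if $\cP[\varphi]\le\cQ[\varphi]$ for all $\varphi\in C_{b.Lip}$. By the Hahn--Banach and Daniell--Stone theorems, each tight $X$ has a unique distribution $\cP$ with $\E[\varphi(X)]=\cP[\varphi]$; see \cite{DHP,Peng}. We write $\cP+c$ for the distribution of $X+c$.

For a measure $\mu$ and a Borel kernel $(\nu_z)$, define
\[
(\mu\star\nu_\cdot)(\varphi)=\iint\varphi(z+y)\,\nu_z(dy)\,\mu(dz).
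\]
Let $\cP\star\cQ$ be the set of all $\mu\star\nu_\cdot$ with $\mu\in\cP$ and $\nu_z\in\cQ$ for all $z$.

\begin{lemma}
The set $\cP\star\cQ$ is a distribution, and $(\cP\star\cQ)[\varphi]=\cP[T_\cQ\varphi]$.
\end{lemma}

\begin{proof}
Consider the probability measures $\pi(dz,dy)$ whose first marginal lies in $\cP$ and which satisfy $\int f(z)(g(y)-\cQ[g])\,d\pi\le0$ for all $f,g\in C_{b.Lip}$ with $f\ge0$. They form a convex, closed and tight set. Countably many $g$ suffice to define $\cQ$, so these are exactly the measures $\mu(dz)\nu_z(dy)$ as above. Their images under addition form $\cP\star\cQ$. In the formula, ``$\le$'' is clear, and ``$\ge$'' follows by taking a nearly optimal kernel that is constant on small cubes.
\end{proof}

Thus $\star$ is associative. If $X,Y$ have distributions $\cP,\cQ$ and $Y$ is independent of $X$, then $X+Y$ has distribution $\cP\star\cQ$. More generally, $\cP_1\star\dots\star\cP_j$ is the set of laws of classical sums $Z_1+\dots+Z_j$ in which the conditional law of $Z_k$ given its predecessors lies in $\cP_k$.

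We measure distances by
\[
\rho(\cP,\cQ)=\sup\big\{|\cP[\varphi]-\cQ[\varphi]|:\ |\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1\big\},
\]
and inside $\rho$ a random vector stands for its distribution. By the minimax theorem, $\rho$ is the Hausdorff distance associated with the bounded Lipschitz metric. Hence a sequence of distributions is relatively compact if and only if its union is tight, and convergence in law to a distribution is the same as convergence in $\rho$. The lemma gives
\begin{equation}\label{subadd}
\rho(\cP\star\cQ,\cP'\star\cQ')\le\rho(\cP,\cP')+\rho(\cQ,\cQ').
\end{equation}

\begin{lemma}\label{shift}
If $\cP_n\star\cQ_n$ converges, then there are $d_n$ such that $(\cP_n-d_n)$ and $(\cQ_n+d_n)$ are relatively compact.
\end{lemma}

\begin{proof}
Fix $\mu_n\in\cP_n$ and $\nu_n\in\cQ_n$, and take $d_n$ from (K2). By the second part of (K2), the same $d_n$ work for every other choice of $\mu_n$ or of $\nu_n$.
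\end{proof}

\section{Decomposition of $G$-distributed random vectors}

Let $\Theta\subset\R^m\times\mathbb S_+(m)$ be nonempty, compact and convex, and let
\[
G(p,A)=\max_{(b,a)\in\Theta}\Big(\ip pb+\tfrac12\mathrm{tr}[Aa]\Big).
\]
A \emph{$\Theta$-process} is a continuous semimartingale $Z$ on a classical filtered probability space, with $Z_0=0$, drift $\int b_r\,dr$ and quadratic variation $\int a_r\,dr$, where $(b_r,a_r)\in\Theta$. Let $\N_t^\Theta$ be the set of laws of $Z_t$ for all $\Theta$-processes $Z$. We omit the superscript when it is $\Theta$. The following facts are standard. See \cite{DHP,NN,TT} for (N1) and the representation in (N2), and \cite{CIL} and the Appendix of \cite{Peng} for comparison. Fact (N3) follows from It\^o's formula.

\begin{itemize}
\item[(N1)] $\N_t$ is a distribution, it depends continuously on $t$, and $\N_s\star\N_t=\N_{s+t}$. Also $\N_t^\Theta=\N_1^{t\Theta}$.
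\item[(N2)] Put $P_t^\Theta=T_{\N_t^\Theta}$. For $\varphi\in C_{b.Lip}$, the function $u(r,z)=P_r\varphi(z)$ is the unique bounded viscosity solution of
\begin{equation}\label{heat}
\partial_ru=G(Du,D^2u),\qquad u(0,\cdot)=\varphi .
\end{equation}
Bounded semicontinuous sub- and supersolutions satisfy the comparison principle.
\item[(N3)] The maximum of $\log\int e^{\ip pz}K(dz)$ over $K\in\N_t$ is $t$ times the maximum of $\ip pb+\frac12\ip{ap}p$ over $\Theta$. The same holds for the minima.
\end{itemize}

\begin{definition}\label{adm}
The set $\Theta$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A1)] The component $b$ is constant on $\Theta$.
\item[(A2)] $a\neq0$ and $a(b'-b'')=0$ for all $(b,a),(b',a'),(b'',a'')\in\Theta$.
\item[(A3)] $\Theta$ is a polytope, or the product of a set of vectors and a set of matrices, and there is $e\in\R^m$ with $\ip{ae}e>0$ on $\Theta$.
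\end{itemize}
\end{definition}

Case (A1) contains every $G$-normal distribution. Case (A2), with $m=2d$, contains every $G$-distributed pair $(\xi,\zeta)$ of \cite{Peng} with $-\E[-|\xi|^2]>0$. Case (A3) contains the limit $\xi+\zeta$ of Peng's CLT when there are finitely many models, or when mean and covariance vary separately, provided that the variance in some direction is bounded away from zero.

\begin{theorem}[Decomposition Theorem]\label{Cramer}
Let $\Theta$ be admissible and not a single point. If $\cP,\cQ$ are distributions with $\cP\star\cQ=\N_1$, then there are $s\in[0,1]$ and $c\in\R^m$ such that
\[
\cP=\N_s+c,\qquad\cQ=\N_{1-s}-c .
\]
In particular, if $Y$ is independent of $X$ and $X+Y$ is $G$-normal with $G$ not linear, then $X-c$ is $sG$-normal and $Y+c$ is $(1-s)G$-normal.
\end{theorem}

\begin{remark}\label{scope}
Under mean uncertainty some diffusion is needed. For $\Theta=[0,1]\times\{0\}$, the set $\N_1$ consists of all laws on $[0,1]$. It equals $\cP\star\cQ$, where $\cP$ and $\cQ$ consist of all laws on $\{0,\frac12\}$ and on $[0,\frac12]$ respectively. We do not know whether the theorem holds for all other sets with mean uncertainty. For instance, we have not settled the case of a disc in $\R\times(0,\infty)$, or that of a pair $(\xi,\zeta)$ with $\E[|\xi|^2]>-\E[-|\xi|^2]=0$.
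\end{remark}

\subsection{Laplace transforms and cancellation}

Let $\Theta$ be admissible and not a single point. For $e\in\R^m$, let $\Theta_e$ be the image of $\Theta$ under
\[
(b,a)\mapsto(\beta,v)=(\ip eb,\ip{ae}e).
\]
Call $e$ \emph{good} if $\Theta_e$ is not a single point and is
\begin{itemize}
\item[(I)] a convex polygon, possibly a segment, contained in $\{v>0\}$, or
\item[(II)] a segment $\{\beta\}\times[0,\bar v]$.
\end{itemize}
The good vectors contain a nonempty open subset of a subspace $W$ such that every $a$ occurring in $\Theta$ vanishes on $W^\perp$. Indeed, under (A3) take $W=\R^m$. If (A3) fails, then $a$ is not constant on $\Theta$, and we take for $W$ the orthogonal complement of the differences $b'-b''$.

Fix a good $e$. Let $(\bar\beta,\bar v)$ be the vertex of $\Theta_e$ that maximizes first $v$ and then $\beta$, and let $F\subset\Theta$ be its preimage. Then $\bar v>0$, the set $F$ is admissible, and $\dim F<\dim\Theta$. For large $\lambda$ this vertex is the only maximizer of $\lambda\beta+\lambda^2v/2$ on $\Theta_e$. We multiply $e$ by a large constant so that this holds for all $\lambda\ge1$. Put
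\[
\kappa(\lambda)=\lambda\bar\beta+\tfrac12\lambda^2\bar v,\qquad\hat\mu(\lambda)=\int\exp(\lambda\ip ez)\,\mu(dz).
\]
For $K=\mu\star\nu_\cdot$ we have
\begin{equation}\label{lap}
\hat K(\lambda)=\int\exp(\lambda\ip ez)\,\hat\nu_z(\lambda)\,\mu(dz).
\end{equation}
We say that $\cQ$ \emph{has exponential moments} if $\sup_{\nu\in\cQ}\int e^{L|z|}\nu(dz)<\infty$ for all $L$. In that case $\nu\mapsto\hat\nu(\lambda)$ is continuous on $\cQ$.

\begin{lemma}\label{deficit}
(i) For $\lambda\ge1$, the maximum of $\hat\mu(\lambda)$ on $\N_s$ is $e^{s\kappa(\lambda)}$, and the set of maximizers is $\N_s^F$.

(ii) If $\mu_\lambda\in\N_s$ and $e^{s\kappa(\lambda)}-\hat\mu_\lambda(\lambda)\le\exp(\lambda^{3/2})$, then every limit point of $\mu_\lambda$ as $\lambda\to\infty$ lies in $\N_s^F$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $Z_s$ for a $\Theta$-process $Z$. Put $Y=\ip eZ$ and
\[
D_r(\lambda)=\kappa(\lambda)-\lambda\ip e{b_r}-\tfrac12\lambda^2\ip{a_re}e.
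\]
Since $D_r(\lambda)/\lambda$ is nondecreasing, $D_r(\lambda)\ge D_r(1)\ge0$ for $\lambda\ge1$. Moreover $D_r(\lambda)=0$ exactly when $(b_r,a_r)\in F$. It\^o's formula gives
\begin{equation}\label{ito}
e^{s\kappa(\lambda)}-\hat\mu(\lambda)=E\int_0^sD_r(\lambda)\,e^{\lambda Y_r+(s-r)\kappa(\lambda)}\,dr,
\end{equation}
which proves (i). For (ii), apply this to $\mu_\lambda$. For $s'<s$, $L>0$ and large $\lambda$,
\[
E\int_0^{s'}D_r(1)\mathbf 1_{\{Y_r\ge-L\}}\,dr\le\exp\big(\lambda^{3/2}+\lambda L-(s-s')\kappa(\lambda)\big)\longrightarrow0 .
\]
Now $D_r(1)$ is bounded and $P(Y_r<-L)\le C/L$, uniformly over all $\Theta$-processes. Hence $E\int_0^sD_r(1)\,dr\to0$. Using (\ref{ito}) at the point $1$ and the Cauchy--Schwarz inequality, we get $\hat\mu_\lambda(1)\to e^{s\kappa(1)}$. Now apply (i).
\end{proof}

\begin{lemma}\label{face}
Let $\cQ,\cQ'$ have exponential moments, and let $\mu$ be a probability measure. Suppose that for all $\lambda\ge1$,
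\[
\hat\mu(\lambda)=e^{s\kappa(\lambda)},\qquad\max_{\nu\in\cQ}\hat\nu(\lambda)=\max_{\nu\in\cQ'}\hat\nu(\lambda)=:M(\lambda).
\]
If $\{\mu\}\star\cQ\subset\N_s\star\cQ'$, then $\{\mu\}\star\cQ\subset\N_s^F\star\cQ'$.
\end{lemma}

\begin{proof}
Let $K=\mu\star\nu_\cdot$ with $\nu_z\in\cQ$. Define $K_\lambda$ by replacing $\nu_z$, for $\ip ez>\sqrt\lambda$, with an element of $\cQ$ that attains $M(\lambda)$. Then $K_\lambda\to K$ as $\lambda\to\infty$. By hypothesis $K_\lambda\in\{\mu_\lambda\}\star\cQ'$ for some $\mu_\lambda\in\N_s$. Applying (\ref{lap}) to both representations of $K_\lambda$ gives
\[
M(\lambda)\big(e^{s\kappa(\lambda)}-\exp(\lambda^{3/2})\big)\le\hat K_\lambda(\lambda)\le M(\lambda)\hat\mu_\lambda(\lambda).
\]
By Lemma \ref{deficit}(ii), a subsequence of $\mu_\lambda$ converges to an element of $\N_s^F$. Since $K_\lambda(\varphi)\le\mu_\lambda(T_{\cQ'}\varphi)$, we obtain $K(\varphi)\le\N_s^F[T_{\cQ'}\varphi]$ for all $\varphi\in C_{b.Lip}$.
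\end{proof}

\begin{proposition}[Cancellation]\label{cancel}
Let $\Theta$ be admissible, possibly a single point, and let $s\ge0$.

(i) If $\cQ,\cQ'$ have exponential moments and $\N_s\star\cQ=\N_s\star\cQ'$, then $\cQ=\cQ'$.

(ii) If $\cP\star\N_s=\cP'\star\N_s$, then $\cP=\cP'$.
\end{proposition}

\begin{proof}
We may assume $s>0$, and we use induction on $\dim\Theta$. If $\Theta$ is a point, then $\N_s$ consists of one Gaussian measure. Its Fourier transform has no zeros, so convolution with it is injective on bounded continuous functions and on measures. In (i), testing with all translates of $\varphi$ therefore gives $T_\cQ\varphi=T_{\cQ'}\varphi$. Part (ii) is immediate. Now let $\dim\Theta>0$.

(i) By (\ref{lap}), $\cQ$ and $\cQ'$ have the same function $M$. Apply Lemma \ref{face} to each $\mu\in\N_s^F$, and then exchange $\cQ$ and $\cQ'$. This gives $\N_s^F\star\cQ=\N_s^F\star\cQ'$, and the induction hypothesis applies.

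(ii) We have $\cP[P_s\varphi]=\cP'[P_s\varphi]$ for all $\varphi\in C_{b.Lip}$. By Proposition \ref{range} in the Appendix, there is an admissible $\Theta'$ of smaller dimension such that every $P_s^{\Theta'}f$ is a bounded, locally uniform limit of functions $P_s\varphi$. Hence $\cP\star\N_s^{\Theta'}=\cP'\star\N_s^{\Theta'}$, and the induction hypothesis applies.
\end{proof}

We also need a one-sided form of Hardy's uncertainty principle.

\begin{lemma}\label{hardy}
Let $g$ be entire. Suppose that $|g(\lambda)|\le C\exp(C(\mathrm{Re}\,\lambda)^2)$ on $\mathbb C$, and that $|g(\lambda)|\le C\exp(-c\lambda^2)$ for real $\lambda\ge0$, where $c>0$. Then $g=0$.
\end{lemma}

\begin{proof}
The function $f(x)=g(\sqrt x)$ is holomorphic in the upper half-plane and continuous on its closure. It satisfies $|f(x)|\le Ce^{C|x|}$ and is bounded on $\R$. By the Phragm\'en--Lindel\"of theorem in each quadrant, $e^{iCx}f(x)$ is bounded. If $f$ were not zero, we would therefore have $\int_\R(1+x^2)^{-1}\log|f(x)|\,dx>-\infty$. But $|f(x)|\le Ce^{-cx}$ for $x\ge0$.
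\end{proof}

\subsection{Proof of Theorem \ref{Cramer}}

We prove the theorem first for $m=1$, and then for general $m$ by induction on $\dim\Theta$. The two cases differ only in Step 3. Fix a good $e$ as above.

\medskip\noindent\emph{Step 1: the time $s$.}
Since $\mu*\nu\in\N_1$ for all $\mu\in\cP$ and $\nu\in\cQ$, both factors have exponential moments by (N3). Let $\cP^+\subset\cP$ and $\cQ^+\subset\cQ$ be the sets on which the Laplace transform at $\lambda=1$ is maximal. They are distributions, and (\ref{lap}) and Lemma \ref{deficit}(i) give
\begin{equation}\label{top}
\cP^+\star\cQ^+=\N_1^F .
\end{equation}
Under every element of $\N_1^F$, the variable $\ip ez$ is Gaussian with mean $\bar\beta$ and variance $\bar v$. By (K1), it has one and the same Gaussian law under all $\mu\in\cP^+$, and likewise under all $\nu\in\cQ^+$. After translating $\cP$ and $\cQ$ by opposite vectors, we therefore have $s,t\ge0$ with $s+t=1$ and
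\[
\hat\mu=e^{s\kappa}\quad(\mu\in\cP^+),\qquad\hat\nu=e^{t\kappa}\quad(\nu\in\cQ^+).
\]
Convolving with these measures and using Lemma \ref{deficit}(i) and (N3), we find
\begin{equation}\label{maxima}
\max_{\mu\in\cP}\hat\mu(\lambda)=e^{s\kappa(\lambda)},\qquad\max_{\nu\in\cQ}\hat\nu(\lambda)=e^{t\kappa(\lambda)}\qquad(\lambda\ge1),
\end{equation}
and
\begin{equation}\label{growth}
|\hat\mu(\lambda)|\le\hat\mu(\mathrm{Re}\,\lambda)\le C\exp(C(\mathrm{Re}\,\lambda)^2)\qquad(\mu\in\cP,\ \lambda\in\mathbb C).
\end{equation}

\medskip\noindent\emph{Step 2: we prove that}
\begin{equation}\label{key}
\cP^+\star\cQ=\N_s^F\star\N_t .
\end{equation}
The inclusion ``$\subset$'' is Lemma \ref{face} with $\cQ'=\N_t$, because $\cP\star\cQ=\N_s\star\N_t$. If $t=0$, the opposite inclusion follows from (\ref{top}).

Let $0<\delta<t$ and $R>0$. Consider $K=\alpha\star\nu_\cdot$, where $\alpha\in\N^F_{s+\delta}$, all $\nu_z$ lie in $\N_{t-\delta}$, and $\nu_z\in\N^F_{t-\delta}$ for $\ip ez>R$. Since $K\in\N_1$, there is $\mu\in\cP$ with $K\in\{\mu\}\star\cQ$. For $\lambda\ge1$, the two representations of $K$ give
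\[
e^{(t-\delta)\kappa(\lambda)}\big(e^{(s+\delta)\kappa(\lambda)}-e^{\lambda R}\big)\le\hat K(\lambda)\le e^{t\kappa(\lambda)}\hat\mu(\lambda).
\]
Together with (\ref{maxima}), this yields
\[
0\le e^{s\kappa(\lambda)}-\hat\mu(\lambda)\le e^{\lambda R-\delta\kappa(\lambda)}\qquad(\lambda\ge1).
\]
By (\ref{growth}) and $\bar v>0$, Lemma \ref{hardy} applies and shows that $\hat\mu=e^{s\kappa}$. So $\mu\in\cP^+$, and $K\in\cP^+\star\cQ$. This set is closed, so letting $R\to\infty$ gives $\N^F_{s+\delta}\star\N_{t-\delta}\subset\cP^+\star\cQ$. Letting $\delta\to0$ and using (\ref{subadd}), we obtain (\ref{key}).

\medskip\noindent\emph{Step 3: $\cP^+$ is a translate of $\N_s^F$.}
If $m=1$, then $F$ is a point and this is contained in Step 1. Let $m>1$.

If $F$ is not a point, apply the induction hypothesis to (\ref{top}). It shows that $\cP^+$ is a translate of some $\N^F_{s'}$. Comparing the variances of $\ip ez$ gives $s'=s$.

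Suppose that $F=\{(b,a)\}$. By (\ref{top}) and (K1), $\cP^+$ consists of one Gaussian measure, whose covariance satisfies $0\le\Sigma\le a$. We must show that $\Sigma=sa$. Let $e'$ be any good vector, and take images under $z\mapsto\ip{e'}z$. This operation commutes with $\star$, and by (N2) it sends $\N_r^\Theta$ to $\N_r^{\Theta_{e'}}$. The set $\Theta_{e'}$ is admissible in dimension one. By the case $m=1$, the image of $\cQ$ is a translate of some $\N_{t'}^{\Theta_{e'}}$.

Let $\kappa^+(\lambda)$ and $\kappa^-(\lambda)$ be the maximum and the minimum of $\lambda\beta+\lambda^2v/2$ on $\Theta_{e'}$. Compute the largest and the smallest Laplace transform in the direction $e'$ on both sides of (\ref{key}). By (N3), there is a constant $c'$ such that, for both signs and all $\lambda$,
\[
c'\lambda+\tfrac12\lambda^2\ip{(\Sigma-sa)e'}{e'}=(t-t')\kappa^\pm(\lambda).
\]
Since $\Theta_{e'}$ is not a point, $\kappa^+\not\equiv\kappa^-$. Hence $t'=t$ and $\ip{(\Sigma-sa)e'}{e'}=0$. This holds on a nonempty open subset of $W$, and thus on $W$. Both $a$ and $\Sigma$ vanish on $W^\perp$, so $\Sigma=sa$.

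\medskip\noindent\emph{Step 4: cancellation.}
After another pair of opposite translations we have $\cP^+=\N_s^F$. Then (\ref{key}) reads $\N_s^F\star\cQ=\N_s^F\star\N_t$. Proposition \ref{cancel}(i), applied to $F$, gives $\cQ=\N_t$. Therefore $\cP\star\N_t=\N_s\star\N_t$, and Proposition \ref{cancel}(ii) gives $\cP=\N_s$.\ \rule{0.5em}{0.5em}

\section{Central Limit Theorem}

In this section $\Theta$ is admissible and not a single point. Let $\be_1,\dots,\be_m$ be the standard basis. By translating the limit distribution we may assume that $G(\be_i,0)=0$ for all $i$. This already holds for $G$-normal distributions. For a random vector $Z$ put
\[
G_Z(p,A)=\E\Big[\ip p{h(Z)}+\tfrac12\ip{Ah(Z)}{h(Z)}\Big].
\]
For $H=G$ or $H=G_Z$ let
\[
\|H\|=H(0,2I)+\sum_{i=1}^m\big(|H(\be_i,0)|+|H(-\be_i,0)|\big).
\]
Then $\|G\|>0$, and we define the \emph{duration} of $Z$ by $\tau(Z)=\|G_Z\|/\|G\|$. An \emph{array} is a family $(X_{nk})_{1\le k\le k_n}$ in which the vectors of each row are independent.

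\begin{theorem}[Central Limit Theorem]\label{CLT}
Let $(X_{nk})$ be any array. Then $S_n=\sum_kX_{nk}$ converges in law to $\N_1$ if and only if there are vectors $c_{nk}$ with $\sum_kc_{nk}\to0$, sets $J_n\subset\{1,\dots,k_n\}$, and numbers $\tau_{nk}\ge0$ for $k\in J_n$, with the following properties. Put $Z_{nk}=X_{nk}-c_{nk}$, and put $\tau_{nk}=\tau(Z_{nk})$ for $k\notin J_n$. Then
\begin{itemize}
\item[(a)] $\displaystyle\sum_k\tau_{nk}\to1$;
\item[(b)] $\displaystyle\sum_{k\in J_n}\rho(Z_{nk},\N_{\tau_{nk}})\to0$;
\item[(c)] $\displaystyle\sum_{k\notin J_n}\E[|Z_{nk}|^3\wedge1]\to0$;
\item[(d)] $\displaystyle\max_{j\le k_n}\Big|\sum_{k\le j,\ k\notin J_n}\big(G_{Z_{nk}}(p,A)-\tau_{nk}G(p,A)\big)\Big|\to0$ for all $(p,A)$.
\end{itemize}
\end{theorem}

For uniformly small summands no choices are needed. Call $(Z_{nk})$ \emph{infinitesimal} if $\max_k\E[|Z_{nk}|\wedge1]\to0$, and \emph{centered} if $\sum_k|\E[h_i(Z_{nk})]|\to0$ for each $i$. By the intermediate value theorem, every infinitesimal array can be made to satisfy $\E[h_i(Z_{nk})]=0$ by subtracting uniformly small constants.

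\begin{theorem}[Lindeberg--Feller Theorem]\label{LF}
Let $(Z_{nk})$ be an infinitesimal centered array, and let $C_n\in\R^m$. Then $C_n+\sum_kZ_{nk}$ converges in law to $\N_1$ if and only if $C_n\to0$ and (a), (c), (d) hold with $J_n=\emptyset$.
\end{theorem}

\begin{remark}
Let $m=1$ and $\E[\pm X_{nk}]=0$, with upper and lower variances $\bar\sigma_{nk}^2$ and $\underline\sigma_{nk}^2$. Assume that $\sum_k\bar\sigma_{nk}^2\to1$ and $\sum_k\E[(X_{nk}^2-\varepsilon)^+]\to0$ for all $\varepsilon>0$. Truncation then has a negligible effect. For $0\le r<1$, Theorem \ref{LF} says that $S_n$ converges to $\N(0,[r,1])$ if and only if
\[
\max_j\Big|\sum_{k\le j}\big(\underline\sigma_{nk}^2-r\bar\sigma_{nk}^2\big)\Big|\to0 .
\]
So the sufficient condition of Zhang \cite{Z3} is already necessary for convergence of the row sums. In any dimension, for a $G$-normal limit, the conditions of Theorem \ref{LF} allow us to apply his functional CLT \cite[Theorem 3.1]{Z3} to $h(Z_{nk})$. For infinitesimal centered arrays, the CLT therefore implies the invariance principle, with time measured by the durations.
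\end{remark}

The proofs use three lemmas. The first is the only place where Theorem \ref{Cramer} enters.

\begin{lemma}\label{stable}
If $\mathcal A_n\star\mathcal B_n\star\mathcal C_n\to\N_1$, then
\[
\inf\{\rho(\mathcal B_n,\N_\tau+c):\ \tau\in[0,1],\ c\in\R^m\}\to0 .
\]
\end{lemma}

\begin{proof}
Start from any subsequence and apply Lemma \ref{shift} twice. After translations that sum to zero, and along a further subsequence, the factors converge to $\mathcal A,\mathcal B,\mathcal C$. By (\ref{subadd}), $\mathcal A\star\mathcal B\star\mathcal C=\N_1$. By Theorem \ref{Cramer}, $\mathcal B\star\mathcal C$ is a translate of some $\N_t$. If $t=0$, then $\mathcal B$ consists of one point mass. If $t>0$, apply Theorem \ref{Cramer} to $t\Theta$. In both cases $\mathcal B$ is a translate of some $\N_\tau$ with $\tau\le1$.
\end{proof}

\begin{lemma}\label{taylor}
Let $Z_1,\dots,Z_j$ be independent, with $w:=\sum_k\tau(Z_k)\le1$. Put $\ell=\sum_k\E[|Z_k|^3\wedge1]$, $S=\sum_kZ_k$ and $S'=\sum_kh(Z_k)$. Then
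\begin{equation}\label{moments}
\E[|S-S'|\wedge1]\le\ell,\qquad\E[|S'|^2]\le Cw,
\end{equation}
and for $f\in C_b^3$ and all $x$,
\begin{equation}\label{consist}
\Big|\E[f(x+S)]-f(x)-\sum_kG_{Z_k}(Df(x),D^2f(x))\Big|\le C_f(w^{3/2}+\ell).
\end{equation}
\end{lemma}

\begin{proof}
Use the classical representation of Section 3. The conditional expectations of $h(Z_k)$ and $|h(Z_k)|^2$ given the past are bounded by $C\tau(Z_k)$. So $S'$ is the sum of a martingale with second moment at most $Cw$ and a drift of size at most $Cw$. Also $S=S'$ unless some $|Z_k|>1$. This proves (\ref{moments}), and the same bounds hold for the partial sums $S_k$.

Up to an error $C_f(|Z_k|^3\wedge1)$, the increment $f(x+S_k)-f(x+S_{k-1})$ equals
\[
\ip{Df}{h(Z_k)}+\tfrac12\ip{D^2f\,h(Z_k)}{h(Z_k)},
\]
with the derivatives taken at $x+S_{k-1}$. Taking them at $x$ instead changes the expectation by at most
\[
C_f\,\tau(Z_k)\,E[|S_{k-1}|\wedge1]\le C_f\,\tau(Z_k)(\sqrt w+\ell).
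\]
Sum over $k$ and maximize over the conditional laws.
\end{proof}

The next lemma is a variant of the Lindeberg CLTs in \cite{Z1,Z3} that allows mean uncertainty. We prove it by the method of Barles and Souganidis \cite{BS}.

\begin{lemma}\label{suff}
If (c) and (d) hold with $J_n=\emptyset$ and $\sum_k\tau_{nk}\to T<\infty$, then $\sum_kZ_{nk}$ converges in law to $\N_T$.
\end{lemma}

\begin{proof}
For $T=0$ use (\ref{moments}). Let $T>0$. By (c), $\max_k\tau_{nk}\to0$. So there are nondecreasing integer functions $j_n$ on $[0,T]$ with $j_n(0)=0$, $j_n(T)=k_n$ and $\sum_{k\le j_n(r)}\tau_{nk}\to r$ uniformly. For $\varphi\in C_{b.Lip}$ put
\[
u_n(r,x)=\E\Big[\varphi\Big(x+\sum_{k>j_n(r)}Z_{nk}\Big)\Big].
\]
Then $u_n(r,x)=\E[u_n(r+\delta,x+S)]$, where $S$ is the sum over $j_n(r)<k\le j_n(r+\delta)$. The $u_n$ are uniformly bounded and uniformly Lipschitz in $x$. By (\ref{moments}), $|u_n(r,x)-u_n(r+\delta,x)|\le C\sqrt\delta+o(1)$. Hence every subsequence has a further subsequence that converges locally uniformly to a continuous $u$.

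Let $\psi\in C_b^3$ satisfy $\psi\ge u$, with equality at $(r,x)$, where $r<T$. For small $\delta$, the tightness of $S$, (\ref{consist}), (c) and (d) give
\begin{align*}
\psi(r,x)&\le\limsup_n\E[\psi(r+\delta,x+S)]\\
&\le\psi(r+\delta,x)+\delta\,G(D\psi,D^2\psi)(r+\delta,x)+C\delta^{3/2}.
\end{align*}
Thus $\partial_r\psi+G(D\psi,D^2\psi)\ge0$ at $(r,x)$. Test functions touching from below give the opposite inequality in the same way. Since $u(T,\cdot)=\varphi$, (N2) yields $u(0,0)=\N_T[\varphi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LF}]
Sufficiency is Lemma \ref{suff}. Assume that $C_n+\sum_kZ_{nk}$ converges to $\N_1$, and write $G_{nk}=G_{Z_{nk}}$.

We first prove (c) and the boundedness of $\sum_k\tau_{nk}$. Choose any $\mu_{nk}$ in the distribution of $Z_{nk}$. The measures $\mu_{n1}*\dots*\mu_{nk_n}*\delta_{C_n}$ are tight, and their limit points lie in $\N_1$. By (N3) and (K3), $\sum_k\mu_{nk}(|z|>\varepsilon)\to0$ and the two sequences displayed in (K3) are bounded.

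Compare the choices that maximize and that minimize $\mu_{nk}(h_i)$. This shows that $\sum_k(G_{nk}(\be_i,0)+G_{nk}(-\be_i,0))$ is bounded. Its terms are nonnegative and the array is centered, so $\sum_k|G_{nk}(\pm\be_i,0)|$ is bounded. Hence, for every choice, $\sum_k|\mu_{nk}(h)|^2$ is bounded, and therefore so is $\sum_k\mu_{nk}(|h|^2)$. Choosing maximizers of $\mu_{nk}(|h|^2)$, we see that $\sum_k\tau_{nk}$ is bounded. Condition (c) follows by choosing maximizers of $\mu_{nk}(|z|^3\wedge1)$ and using
\[
|z|^3\wedge1\le\varepsilon|h(z)|^2+\mathbf 1_{\{|z|>\varepsilon\}}\qquad(0<\varepsilon<1).
\]

Next we prove (d). Fix $\delta\in(0,1]$, and let $B_n$ be intervals of indices with $w_n:=\sum_{k\in B_n}\tau_{nk}\le\delta$. We claim that
\begin{equation}\label{block}
\limsup_n\Big|\sum_{k\in B_n}G_{nk}(p,A)-w_nG(p,A)\Big|\le C\delta^{3/2},
\end{equation}
where $C$ depends only on $p$, $A$ and $\Theta$. By (\ref{moments}) and (c), we may pass to a subsequence along which $\sum_{B_n}Z_{nk}$ and $\sum_{B_n}h(Z_{nk})$ converge in law to a common limit. By Lemma \ref{stable} this limit has the form $\N_\tau+c$.

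The truncated sums have second moments at most $C\delta$, so their upper means converge to those of the limit. In the $i$th coordinate this says
\[
c_i=c_i+\tau G(\be_i,0)=\lim_n\sum_{k\in B_n}G_{nk}(\be_i,0)=0 .
\]
The same moment bound gives $\tau\le C\delta$, since some $a$ occurring in $\Theta$ is nonzero. Take $f\in C_b^3$ with $f(0)=0$, $Df(0)=p$ and $D^2f(0)=A$. It\^o's formula gives $\N_\tau[f]=\tau G(p,A)+O(\delta^{3/2})$. By (\ref{consist}),
\[
\limsup_n\Big|\sum_{k\in B_n}G_{nk}(p,A)-\tau G(p,A)\Big|\le C\delta^{3/2}.
\]
Use this with $(0,2I)$ and $(-\be_i,0)$ in place of $(p,A)$. Because the array is centered and $G_{nk}(-\be_i,0)\ge-G_{nk}(\be_i,0)$, we obtain $\limsup_n|w_n-\tau|\le C\delta^{3/2}$. This proves (\ref{block}).

The intervals $B_n$ were arbitrary, so (\ref{block}) holds uniformly over them. For large $n$, every interval $\{1,\dots,j\}$ splits into $O(1/\delta)$ intervals of total duration at most $\delta$. So the upper limit of the maximum in (d) is $O(\sqrt\delta)$, and (d) follows.

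Finally, take any subsequence along which $\sum_k\tau_{nk}\to T$. By Lemma \ref{suff}, $\sum_kZ_{nk}$ converges to $\N_T$. Hence $C_n$ is bounded, and each of its limit points $c$ satisfies $\N_T+c=\N_1$. The upper means give $c=0$, and then Lemma \ref{deficit}(i) gives $T=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
If $U$ has distribution $\N_r$ with $r\le1$, then It\^o's formula and the third moment bound for $\Theta$-processes give
\begin{equation}\label{piece}
\E[|U|^3\wedge1]+|G_U(p,A)-rG(p,A)|+|\tau(U)-r|\le C_{p,A}\,r^{3/2}.
\end{equation}
Given $J_n$ and $(\tau_{nk})_{k\in J_n}$, form the \emph{refined array}: replace each $Z_{nk}$ with $k\in J_n$ by $L_n$ consecutive independent vectors with distribution $\N_{\tau_{nk}/L_n}$. Choose $L_n$ so large that $L_n^{-1/2}\sum_{k\in J_n}\tau_{nk}^{3/2}\to0$. By (\ref{piece}), conditions (a), (c), (d) for the original array are equivalent to the same conditions, with empty exceptional sets, for the refined array. If (b) holds, then by (\ref{subadd}) and (N1) the $\rho$-distance between the row sums of the two arrays tends to zero. Sufficiency now follows from Lemma \ref{suff}.

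Conversely, let $S_n$ converge to $\N_1$. By Lemma \ref{stable} there are positive $\varepsilon_n\to0$, vectors $c_{nk}$ and numbers $t_{nk}\in[0,1]$ with
\[
\rho(X_{nk}-c_{nk},\N_{t_{nk}})\le\varepsilon_n\qquad\text{for all }k.
\]
Put $J_n=\{k:t_{nk}>\sqrt{\varepsilon_n}\}$, and $\tau_{nk}=t_{nk}$ for $k\in J_n$.

We claim that $|J_n|<\varepsilon_n^{-3/4}$ for large $n$. Otherwise, along a subsequence, select $\lceil\varepsilon_n^{-3/4}\rceil$ indices in $J_n$, and fix $(b,a)\in\Theta$ with $a\ne0$. For each selected $k$, the distribution of $X_{nk}$ contains a measure within $\varepsilon_n$ of a Gaussian measure with covariance $t_{nk}a$. The classical convolution of these measures is within $o(1)$ of a Gaussian measure with covariance at least $\varepsilon_n^{-1/4}a$. So no sequence of its translates is tight. But it is a convolution factor of a measure in the distribution of $S_n$, which contradicts (K2). This proves the claim, and with it (b).

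The vectors $X_{nk}-c_{nk}$ with $k\notin J_n$ are uniformly small. Change these $c_{nk}$ by uniformly small amounts so that $\E[h_i(Z_{nk})]=0$ for all $i$. By (\ref{piece}), the refined array is then infinitesimal and centered. Its row sums, shifted by $C_n=\sum_kc_{nk}$, converge to $\N_1$. Theorem \ref{LF} gives $C_n\to0$ together with (a), (c) and (d).
\end{proof}

\section{Appendix: the range of the $G$-heat semigroup}

To the initial datum we add a large, rapidly oscillating function that has almost died out at time $t$. It forces the optimal control onto faces of $\Theta$. The oscillating profiles extend those of Song \cite{Song}, and we pass to the limit by Evans' perturbed test function method \cite{Evans}.

\begin{proposition}\label{range}
Let $\Theta$ be admissible and not a single point, and let $t>0$. There is an admissible $\Theta'\subset\Theta$ with $\dim\Theta'<\dim\Theta$ and the following property. For each $f\in C_{b.Lip}$ there are $\varphi_k\in C_{b.Lip}$ such that $P_t\varphi_k\to P_t^{\Theta'}f$ boundedly and locally uniformly.
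\end{proposition}

Fix a good vector $e$. For $\theta=(b,a)$ write $L_\theta u=\ip b{Du}+\frac12\mathrm{tr}[aD^2u]$, and let $(\beta,v)$ be the image of $\theta$ in $\Theta_e$.

\medskip
\begin{proof}[Proof in case (I)]
Let $\underline v>0$ and $\bar v$ be the extreme values of $v$ on $\Theta_e$.

\emph{A periodic wave.} Consider the problem
\begin{equation}\label{ode}
\max_{(\beta,v)\in\Theta_e}\big(\varepsilon\beta\chi'+\tfrac12v\chi''\big)=-\tfrac12\chi+c\chi',\qquad\chi(0)=-1,\quad\chi'(0)=0 .
\end{equation}
This is the Lipschitz equation $\chi''=\min_{\Theta_e}(-\chi+2(c-\varepsilon\beta)\chi')/v$. For $\varepsilon=c=0$, its solution $\chi_0$ is made of two sine arches and has period $\ell_0=\pi(\sqrt{\bar v}+\sqrt{\underline v})$. The orbit of $\chi_0$ returns transversally to the half-line $\{\chi<0,\ \chi'=0\}$. So the first return point and the first return time are continuous in $(\varepsilon,c)$ near $0$.

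When $\varepsilon=0$, the derivative of $(\chi')^2+(\chi^-)^2/\bar v+(\chi^+)^2/\underline v$ has the sign of $c$ wherever $\chi'\neq0$. The return point thus lies on opposite sides of $-1$ for $c>0$ and for $c<0$. By the intermediate value theorem, for $\varepsilon=1/k$ and large $k$ there are $c_k\to0$ for which the solution $\chi_k$ of (\ref{ode}) is periodic. Its period $\ell_k$ tends to $\ell_0$, and $\chi_k\to\chi_0$ locally in $C^2$. Put
\[
w_k(r,z)=M_k(r)\,\chi_k\big(k\ip ez+c_kk^2r\big),\qquad M_k(r)=k^{-1/2}\exp\big(k^2(t-r)/2\big).
\]
By (\ref{ode}), $w_k$ is a bounded classical solution of the equation in (\ref{heat}). Also $|w_k(t,\cdot)|\le Ck^{-1/2}$.

Let $\varphi_k=f+w_k(0,\cdot)$ and $u_k(r,\cdot)=P_r\varphi_k-w_k(r,\cdot)$. Since $w_k(r,\cdot)=P_rw_k(0,\cdot)$, sublinearity gives
\begin{equation}\label{sandwich}
-P_\delta(-u_k(r,\cdot))\le u_k(r+\delta,\cdot)\le P_\delta u_k(r,\cdot).
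\end{equation}
In particular the $u_k$ are uniformly bounded, and $|u_k(r,\cdot)-f|\le C\sqrt r$ for $r\le t$. They are viscosity solutions of
\[
\partial_ru=\max_{\theta\in\Theta}\big(L_\theta u-g_k(r,z,\theta)\big),\qquad g_k:=G(Dw_k,D^2w_k)-L_\theta w_k\ge0 .
\]

\emph{The set $\Theta'$.} The function $\chi_0'\chi_0''$ has four zeros on the circle $\R/\ell_0\mathbb Z$. Let $I_1,\dots,I_4$ be the open arcs between them. Let $(\beta_i,v_i)$ be the vertex of $\Theta_e$ that maximizes first $v\,\mathrm{sgn}\,\chi_0''$ and then $\beta\,\mathrm{sgn}\,\chi_0'$, with the signs taken on $I_i$. Let $F_i\subset\Theta$ be its preimage. Define
\[
\Theta'=\sum_{i=1}^4\omega_iF_i,\qquad\omega_i=\frac{|I_i|/v_i}{\sum_j|I_j|/v_j}.
\]
Then $\Theta'\subset\Theta$ and $\Theta'_e$ is a point, so $\dim\Theta'<\dim\Theta$. The set $\Theta'$ is admissible: (A1) and (A2) pass to subsets, and if $\Theta$ is a polytope or a product, then so are the $F_i$ and $\Theta'$.

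Introduce the phase $y_k(r,z)=(\ell_0/\ell_k)(k\ip ez+c_kk^2r)\in\R/\ell_0\mathbb Z$. We need the following property.
\begin{itemize}
\item[($*$)] Let $r_k\le t$ and $y_k(r_k,z_k)\to y\in I_i$. Then $g_k(r_k,z_k,\cdot)$ vanishes on $F_i$ for large $k$, and $g_k(r_k,z_k,\theta_k)\to\infty$ whenever $\theta_k\to\theta\notin F_i$.
\end{itemize}
To see this, note that $L_\theta w_k=kM_k(\beta\chi_k'+\frac12kv\chi_k'')$ and $kM_k\ge\sqrt k$. Choose $k_0$ such that $(\beta_i,v_i)$ is the only maximizer of $\beta\chi_0'(y)+\frac12k_0v\chi_0''(y)$. Since $\Theta_e$ is a polygon, it remains the only maximizer when the two derivatives are changed slightly and $k_0$ is increased. So for large $k$ it maximizes $L_\theta w_k$, and
\[
g_k\ge\sqrt k\,\big((\beta_i-\beta)\chi_k'+\tfrac12k_0(v_i-v)\chi_k''\big).
\]
This gives ($*$).

\emph{The limit equation.} Let $\bar u$ and $\underline u$ be the upper and lower half-relaxed limits of $u_k$ on $[0,t)\times\R^m$ (see \cite{CIL}). Both equal $f$ at $r=0$. Let $\psi$ be smooth, and let $\bar u-\psi$ have a strict local maximum at $(r_0,z_0)$, with $0<r_0<t$. Put
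\[
q_i=\max_{\theta\in F_i}L_\theta\psi(r_0,z_0),\qquad q=\sum_i\omega_iq_i=\max_{\theta\in\Theta'}L_\theta\psi(r_0,z_0).
\]
The step function $\sigma$ that equals $2(q-q_i)/v_i$ on $I_i$ has mean zero. Given $\delta>0$, there is therefore a $C^2$ function $\eta$ on the circle with two properties: $\eta''\le\sigma+\delta$ on the arcs, and
\[
L_\theta\psi(r_0,z_0)+\tfrac12v\eta''\le q\quad\text{for all }\theta\in\Theta\text{ at their four endpoints}.
\]
Indeed, lower $\sigma+\delta$ near the endpoints so that it becomes continuous and very negative there, while its mean stays nonnegative. Then subtract the mean and integrate twice.

The function $\eta_k=(k\ell_0/\ell_k)^{-2}\eta(y_k)$ has Hessian $\eta''(y_k)\,e\otimes e$. The functions $\eta_k$, $D\eta_k$ and $\partial_r\eta_k$ tend to zero uniformly, the last because $c_k\to0$. Along a subsequence, $u_k-\psi-\eta_k$ has local maxima at points $(r_k,z_k)\to(r_0,z_0)$. At these points, for some $\theta_k\in\Theta$,
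\[
\partial_r\psi\le L_{\theta_k}\psi+\tfrac12v(\theta_k)\eta''(y_k)-g_k(r_k,z_k,\theta_k)+o(1).
\]
We may assume that $y_k\to y$ and $\theta_k\to\theta$. If $y$ is an endpoint, we get $\partial_r\psi(r_0,z_0)\le q$. If $y\in I_i$, then $\theta\in F_i$ by ($*$), and we get $\partial_r\psi(r_0,z_0)\le q+\bar v\delta/2$. Hence $\bar u$ is a subsolution of (\ref{heat}) for $\Theta'$.

At a strict local minimum of $\underline u-\psi$, choose $\eta''\ge\sigma-\delta$ on the arcs, and so large at the endpoints that $L_\theta\psi(r_0,z_0)+\frac12v\eta''\ge q$ there for all $\theta$. At the corresponding minimum points, the last displayed inequality holds with the opposite direction for every choice of $\theta_k$. If $y\in I_i$, choose a point of $F_i$ attaining $q_i$ and use ($*$). If $y$ is an endpoint, choose a zero of $g_k(r_k,z_k,\cdot)$. In both cases $\partial_r\psi(r_0,z_0)\ge q-\bar v\delta/2$. Hence $\underline u$ is a supersolution.

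By comparison, $u_k(r,\cdot)\to P_r^{\Theta'}f$ locally uniformly for each $r<t$. Applying (\ref{sandwich}) with $r=t-\delta$ and letting $\delta\to0$ extends this to $r=t$. Since $w_k(t,\cdot)\to0$ uniformly, the proposition follows.
\end{proof}

\begin{proof}[Proof in case (II)]
Subtracting a constant from $b$ only translates $P_t\varphi$. After doing so and rescaling $e$, we may assume that $\Theta_e=\{0\}\times[0,1]$. Let $\Theta'$ be the face on which $v=0$. It is admissible and has smaller dimension. Put
\[
\varphi_k(z)=f(z)-k^{-1}\exp(k^2t/2)\,|\sin(k\ip ez)|.
\]
For a $\Theta$-process $Z$, the process $Y=\ip e{z+Z}$ is a martingale with $d\langle Y\rangle_r\le dr$, and
\[
E\varphi_k(z+Z_t)=Ef(z+Z_t)-\Pi,\qquad\Pi:=k^{-1}\exp(k^2t/2)\,E|\sin kY_t| .
\]

For the lower bound, use a constant control with $v=1$ until $Y$ reaches the lattice $(\pi/k)\mathbb Z$. This takes expected time $O(k^{-2})$. Then continue with an independent $\Theta'$-process that is optimal for $P_t^{\Theta'}f(z)$. The process $\exp(k^2r/2)|\sin kY_r|$ is a martingale, so $\Pi\le1/k$. Hence $P_t\varphi_k\ge P_t^{\Theta'}f-C/k$.

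For the upper bound, take $Z$ optimal for $P_t\varphi_k(z)$. By the lower bound, $\Pi\le C$. Let $\Lambda$ be the sum of the local times of $Y$ at the lattice points. The It\^o--Tanaka formula shows that
\[
|\sin kY_r|+\tfrac12k^2\int_0^r|\sin kY|\,d\langle Y\rangle-k\Lambda_r
\]
is a martingale. Integrating by parts against $\exp(k^2r/2)$ and using $d\langle Y\rangle_r\le dr$, we get $E\Lambda_t\le\Pi$. The same formula, applied to the periodic extension of $y(\pi/k-y)$ from $[0,\pi/k]$, gives
\[
E\ip e{Z_t}^2=E\langle Y\rangle_t\le\frac\pi k\,E\Lambda_t+\frac{\pi^2}{4k^2}\le\frac Ck .
\]
The measures in $\N_t$ that are carried by $e^\perp$ are exactly those of $\N_t^{\Theta'}$. Since $\N_t$ is compact, the law of $Z_t$ is within $o(1)$ of $\N_t^{\Theta'}$, uniformly in $z$. Therefore
\[
P_t\varphi_k(z)\le Ef(z+Z_t)\le P_t^{\Theta'}f(z)+o(1),
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}
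\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{Cramer} H. Cram\'er, \"Uber eine Eigenschaft der normalen Verteilungsfunktion, \emph{Math. Z.} 41 (1936), 405--414.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential Anal.} 34 (2011), 139--161.
\bibitem{Evans} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem{Feller} W. Feller, \"Uber den zentralen Grenzwertsatz der Wahrscheinlichkeitsrechnung, \emph{Math. Z.} 40 (1935), 521--559.
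\bibitem{Hardy} G. H. Hardy, A theorem concerning Fourier transforms, \emph{J. London Math. Soc.} 8 (1933), 227--231.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{NN} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their characteristics, \emph{Trans. Amer. Math. Soc.} 369 (2017), 69--95.
\bibitem{Partha} K. R. Parthasarathy, \emph{Probability Measures on Metric Spaces}, Academic Press, 1967.
\bibitem{Peng} S. Peng, A new central limit theorem under sublinear expectations, arXiv:0803.2656.
\bibitem{Rotar} V. I. Rotar', An extension of the Lindeberg--Feller theorem, \emph{Math. Notes} 18 (1975).
\bibitem{Song} Y. Song, A note on $G$-normal distributions, \emph{Statist. Probab. Lett.} 106 (2015), 142--146.
\bibitem{TT} X. Tan and N. Touzi, Optimal transportation under controlled stochastic dynamics, \emph{Ann. Probab.} 41 (2013), 3201--3240.
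\bibitem{Z1} L.-X. Zhang, Lindeberg's central limit theorems for martingale like sequences under sub-linear expectations, arXiv:1611.01619.
\bibitem{Z2} L.-X. Zhang, The convergence of the sums of independent random variables under the sub-linear expectations, arXiv:1902.10872.
\bibitem{Z3} L.-X. Zhang, Functional central limit theorems for random vectors under sub-linear expectations, arXiv:1912.04715.
\bibitem{Zolotarev} V. M. Zolotarev, A generalization of the Lindeberg--Feller theorem, \emph{Theory Probab. Appl.} 12 (1967), 608--618.
\end{thebibliography}

\end{document}
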